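\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\Gs}{G_{\rm spin}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\begin{document}

\title{Noise correlations and spin correlations of SU$(N)$ Mott insulators\\ at finite interaction and arbitrary lattice size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At infinite repulsion $U$, the time-of-flight noise correlations of an SU$(N)$ Mott insulator are fixed by its spin structure factor. We extend this relation to finite $t/U$, where $t$ is the hopping energy, with an error bound that does not depend on the lattice size. The result holds for ground states and low-temperature states of the Fermi-Hubbard model in any dimension, for any $N$ and integer filling $\rho$, and needs no spin gap. Up to a remainder of order $(t/U)^2$, the corrections are an explicit three-spin term of order $t/U$ and a smooth background. The first-order term was thought to become negligible on large lattices. We prove that in singlet ground states it survives the thermodynamic limit whenever $\rho\neq N/2$, and we compute its momentum sum. Averaging over the center-of-mass momentum removes it exactly. The averaged signal gives the long-distance spin correlations with an error $O(t^2/U^2)$ at every lattice size.
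\end{abstract}
\maketitle

\section{Introduction}

Alkaline-earth-like fermions in optical lattices realize Hubbard models with SU$(N)$ symmetry. Their nearest-neighbor spin correlations have been measured \cite{Taie}, and spin-resolved microscopy is becoming available \cite{GasFerrer}. Correlations at long distances can also be reached without single-site resolution, through the noise in time-of-flight images \cite{Altman,Folling,Rom}. For two flavors and frozen charges this noise measures the spin structure factor \cite{Altman,Bruun}.

Mikkelsen and Danshita \cite{MD} obtained the corresponding formula for all $N$ and all integer fillings $\rho$ at $U=\infty$. For finite $U$ they wrote the leading corrections in terms of matrix elements. Using simulations of chains with $\rho=1$, they argued that the first-order correction loses importance as the lattice grows, leaving a deviation of order $(t/U)^2$. Corrections from particle-hole pairs have also been studied for spinless bosons \cite{Toth}.

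Ordinary perturbation theory cannot settle this question. On a lattice with $V$ sites, the spin signal away from Bragg peaks is only of order $1/V$, so the error must be controlled on that scale. Moreover, the number of virtual particle-hole pairs grows with $V$, and the spin excitations can be gapless. For $N=2$, size-independent estimates have recently been proved for the pressure and the magnetization \cite{Miyao} and for the charge gap \cite{Grover}. We know of no such estimate for noise correlations, even for $N=2$.

In this paper we prove a finite-$U$ relation whose remainder is $O(t^2/U^2)$ on the scale of the signal, uniformly in $V$. It shows that the $(t/U)^2$ law of Ref.~\cite{MD} fails at fixed momentum for $N\geq3$ and $\rho=1$. It also identifies the measurements for which such a law does hold. The main tool is a Wick theorem whose contractions are operators. It combines Gaudin's proof of the thermal Wick theorem \cite{Gaudin} with Hastings' representation of fermionic correlations by anticommutators \cite{Hastings}.

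Section~\ref{sec:model} defines the model and the correlation functions. Section~\ref{sec:results} presents the relation and calculates its first-order term. Section~\ref{sec:dev} applies it to the deviation from the Mott-limit formula. The error bounds are proved in Appendices~\ref{app:loc} and \ref{app:proof}. Appendix~\ref{app:gap} adapts the charge-gap argument of Ref.~\cite{Grover} to $N$ flavors.

\section{Model and correlation functions}
\label{sec:model}

We consider fermions with $N\ge2$ flavors on a periodic hypercubic lattice with $V=L^d$ sites, $L\geq3$, and fix $\rho\in\{1,\dots,N-1\}$. In units of $U$, and at chemical potential $U(\rho-\frac12)$, the Hubbard Hamiltonian is, up to a constant,
\begin{equation}
H=H_0-\eps K,\qquad H_0=\frac12\sum_l(n_l-\rho)^2,\qquad K=\sum_{l\sim m}B_{lm},\qquad \eps=\frac tU .
\end{equation}
Here $B_{lm}=\sum_\alpha c^\dagger_{\alpha,l}c_{\alpha,m}$ and $n_l=B_{ll}$, and $l\sim m$ runs over ordered pairs of neighbors. Let $P_l$ project onto $n_l=\rho$. Then $P=\prod_lP_l$ projects onto the Mott subspace.

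Throughout we take $0<\eps\le1/[8dN(2N+1)]$ and fix an arbitrary number $\gamma\geq1$. The average $\av{\cdot}$ refers to either of the following:
\begin{enumerate}
\item[(i)] any ground state, pure or mixed, with $\rho V$ particles;
\item[(ii)] the grand-canonical Gibbs state $\propto e^{-\beta H}$, with $\eps^{-1/\gamma}\le\beta\le\eps^{-\gamma}$.
\end{enumerate}
For $\gamma>2$, case (ii) includes temperatures of the order of the superexchange $t^2/U$. Constants $C$, and those implied by $O(\cdot)$, depend only on $d$, $N$, $\gamma$ and any subscripts shown. They never depend on $L$, $\eps$ or the state.

The momentum occupations, the noise correlations and the spin structure factor are
\begin{gather}
N_k=\frac1V\sum_{l,m}e^{ik\cdot(l-m)}B_{lm},\qquad
G(k,k')=\av{N_kN_{k'}}-\av{N_k}\av{N_{k'}},\\
\tilde S(q)=\sum_re^{iq\cdot r}S(r),\qquad S(r)=\frac1V\sum_l\av{\mathbf S_{l+r}\cdot\mathbf S_l}.
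\end{gather}
It is convenient to use the flavor matrices $(E_l)_{\alpha\beta}=c^\dagger_{\alpha,l}c_{\beta,l}$, with $\tr$ denoting the flavor trace. In the normalization of Ref.~\cite{MD}, $2\,\mathbf S_l\cdot\mathbf S_m=\tr(E_lE_m)-n_ln_m/N$. The Mott-limit formula of that work states that $G$ equals
\begin{equation}
\Gs(k-k')=\rho\Big(1-\frac\rho N\Big)\delta_{k,k'}+\frac1V\Big[\rho(N-\rho)-2\tilde S(k-k')\Big].
\label{eq:Gspin}
\end{equation}
At finite $U$ we evaluate $\tilde S$ in the actual Hubbard state.

For distinct sites we also need the operators
\begin{equation}
X_{lm}=\rho-\tr(E_lE_m),\qquad
Y_{lmj}=\tr(E_lE_jE_m)+\tfrac12(X_{lm}+X_{mj}+X_{jl})-\rho .
\label{eq:XY}
\end{equation}
The operator $Y_{lmj}$ is cyclic in its indices, and $Y_{lmj}^\dagger=Y_{mlj}$. We write $\hat x_\mu=V^{-1}\sum_lX_{l,l+e_\mu}$ and $x_\mu=\av{\hat x_\mu}$, where $e_\mu$ is a lattice unit vector.

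Finally, let $\tau_l$ denote translation by $l$, and put $\Cov(O,O')=\av{O^\dagger O'}-\av{O^\dagger}\av{O'}$ and $\Var O=\Cov(O,O)$. We define $\kappa$ as the smallest number $\geq1$ such that
\begin{equation}
\Var\Big(\sum_l\tau_lO\Big)\le\kappa V(1+R)^\gamma\|O\|^2
\label{eq:kappa}
\end{equation}
for all $R$ and all U$(N)$-invariant $O$ supported within distance $R$ of the origin. One always has $\kappa\le V$. A bounded $\kappa$ means that extensive flavor-invariant quantities have normal fluctuations, of order $\sqrt V$.

\section{Analytic results}
\label{sec:results}

\subsection{Noise correlations at finite interaction}

Our main result is that, in all the states (i) and (ii),
\begin{equation}
G(k,k')=\Gs(k-k')+\eps\,G_1(k,k')+\Phi(k,k')+\mathcal R(k,k'),\qquad
\max_k\sum_{k'}|\mathcal R(k,k')|\le C\eps^2 .
\label{eq:main}
\end{equation}
The remainder is summed over $k'$ without a factor $1/V$. In this norm $\Gs$ is of order one, so the bound resolves the diffuse signal as well as the Bragg peaks.

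The first-order term is
\begin{equation}
G_1(k,k')=\frac4{V^2}\,{\rm Re}\sum_{l\sim m}\ \sum_{j\neq l,m}e^{ik\cdot(m-j)+ik'\cdot(j-l)}\av{Y_{lmj}} .
\label{eq:G1}
\end{equation}
The background has the form
\begin{equation}
\Phi(k,k')=\sum_{r,s}e^{-ik\cdot r+ik'\cdot s}\varphi(r,s),\qquad
0\le\varphi(r,r)\le C_n\,\eps^2\,\frac\kappa V\,(1+|r|)^{-n}\quad\text{for every }n,
\label{eq:Phi}
\end{equation}
where the matrix $\varphi$ is positive semidefinite and $|r|$ is the distance on the torus. Thus $\Phi$ is smooth in both momenta, and the Cauchy-Schwarz inequality gives
\begin{equation}
|\Phi(k,k')|\le C\eps^2\kappa/V\le C\eps^2 .
\label{eq:Phibound}
\end{equation}
For ground states in one dimension we have in addition
\begin{equation}
|\Phi(k,k')|\le C\eps^2(1+L\eps^2)/L .
\label{eq:Phi1d}
\end{equation}
These statements are proved in Appendix~\ref{app:proof}. They assume nothing about the magnetic phase.

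\subsection{The first-order term}
\label{sec:first}

Here we carry out the algebraic part of the proof. Let $D_k$ be the part of $N_k$ with $l\neq m$. The $D_k$ commute with each other. To first order, a Mott state $\chi$ is dressed into $\chi+\eps K\chi$, so the relevant operators are $PD_kD_{k'}P$ and $P\{K,D_kD_{k'}\}P$. Let $\hat G_{\rm spin}$ and $\hat G_1$ be the operators whose averages appear in Eqs.~(\ref{eq:Gspin}) and (\ref{eq:G1}). We show that
\begin{equation}
PD_kD_{k'}P=P\hat G_{\rm spin}P,\qquad P\{K,D_kD_{k'}\}P=P\hat G_1P .
\label{eq:algebra}
\end{equation}

Two hops return to the Mott subspace only if they are opposite, and $B_{lm}B_{ml}=X_{lm}$ on that subspace. Hence $PD_kD_{k'}P=V^{-2}\sum_{l\neq m}e^{i(k-k')\cdot(l-m)}X_{lm}P$. Adding and subtracting the terms $l=m$, with $\tr E_l^2=\rho(N+1-\rho)$, gives the first identity. This is the result of Ref.~\cite{MD}.

Three hops return to the Mott subspace only if they form a triangle, $u=B_{lm}$, $v=B_{mj}$, $w=B_{jl}$, on distinct sites. Grouping the fermion operators by site, we find on the Mott subspace
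\begin{equation}
uvw=\tr[E_l(1-E_j)(1-E_m)]=Y_{lmj}+\tfrac12(X_{lm}+X_{jl}-X_{mj}).
\end{equation}
The commutators $[u,v]=B_{lj}$, $[u,w]=-B_{jm}$ and $[v,w]=B_{ml}$ give
\begin{equation}
uvw-wvu=[u,v]w+v[u,w]+[v,w]u=X_{jl}-X_{mj}+X_{lm}.
\end{equation}
Therefore $uvw+wvu=2Y_{lmj}$. By cyclic symmetry, every ordering of the three hops plus its reverse equals $2Y_{lmj}$.

In $\{K,D_kD_{k'}\}=KD_kD_{k'}+D_{k'}D_kK$, each ordering appears together with its reverse. Let $K$ supply the hop $u$. Assigning $v$ to $D_k$ and $w$ to $D_{k'}$ gives $2V^{-2}e^{ik\cdot(m-j)+ik'\cdot(j-l)}Y_{lmj}$. The other assignment gives the Hermitian conjugate after relabeling $l\leftrightarrow m$. This proves the second identity.

For $\rho=1$ the result has a simple meaning. The operator $\tr(E_lE_m)$ exchanges two flavors, and $\tr(E_lE_jE_m)$ permutes three cyclically. It follows that
\begin{equation}
Y_{lmj}+Y_{lmj}^\dagger=6\mathcal A_{lmj},
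\end{equation}
where $\mathcal A_{lmj}$ projects onto totally antisymmetric flavor states of the three sites. No such state exists for $N=2$, which explains the cancellation seen numerically in Ref.~\cite{MD}. For $N=3$, the first-order noise measures the probability that three sites form a singlet.

The same counting can be checked against spinless bosons, for which $uvw+wvu=\rho(\rho+1)(2\rho+1)$. In one dimension Eq.~(\ref{eq:G1}) then becomes $4\rho(\rho+1)(2\rho+1)[\delta_{k,k'}\cos k-(\cos k+\cos k')/L]$, in agreement with Appendix A of Ref.~\cite{MD}.

\section{Deviation from the Mott-limit formula}
\label{sec:dev}

\subsection{Fixed momentum: the deviation is of first order}

Consider the summed deviation
\begin{equation}
\Delta(k)=\sum_{k'\neq k}|G(k,k')-\Gs(k-k')|.
\end{equation}
In one dimension this is $L-1$ times the error measure $\Delta G_{\rm spin}$ of Ref.~\cite{MD}, taken at fixed $k$. We bound it from below in any ground state that is an SU$(N)$ singlet.

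Since the particle number is fixed, $\sum_{k'}G(k,k')=0$. The sum $\sum_{k'}\Gs$ is a site average of a function of $n_l$ that vanishes at $n_l=\rho$. It is $O(\eps^2)$, because $\av{1-P_l}=O(\eps^2)$ (Appendix~\ref{app:energy}). Equations~(\ref{eq:main}) and (\ref{eq:Phibound}), used at $k'=k$, then give
\begin{equation}
\sum_{k'\neq k}(G-\Gs)=-\eps\,G_1(k,k)+O(\eps^2).
\end{equation}

To evaluate $G_1(k,k)$ we need $\sum_{j\ne l,m}Y_{lmj}$. This operator commutes with $P_lP_m$, and $P_lP_m$ maps singlets to singlets. We may therefore set $n_l=n_m=\rho$, at a cost $O(\eps^2V)$ in its average. On a singlet, $\sum_{j\neq l,m}E_j$ acts as $\rho V/N-E_l-E_m$. On a site with $\rho$ fermions,
\begin{equation}
E^2=(N+1-\rho)E,\qquad \sum_\beta E_{\beta\alpha}E_{\alpha'\beta}=\rho\,\delta_{\alpha\alpha'}-(\rho-1)E_{\alpha'\alpha}.
\end{equation}
With $T=\tr(E_lE_m)$, these identities give
\begin{align}
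\sum_{j\ne l,m}\tr(E_lE_jE_m)&=\Big(\frac{\rho V}N-N-2+2\rho\Big)T-\rho^2,\\
\sum_{j\ne l,m}\tr(E_lE_j)&=\frac{\rho^2V}N-\rho(N+1-\rho)-T,
\end{align}
and the same second line with $E_m$ in place of $E_l$. Inserting them in Eq.~(\ref{eq:XY}) yields $\sum_{j\ne l,m}Y_{lmj}=(V+2N)(\frac12-\frac\rho N)X_{lm}$. We arrive at the sum rule
\begin{equation}
\sum_{k'\neq k}\big[G(k,k')-\Gs(k-k')\big]=-4\,\frac tU\Big(1-\frac{2\rho}N\Big)\Big(1+\frac{2N}V\Big)\sum_{\mu=1}^dx_\mu\cos k_\mu+O\Big(\frac{t^2}{U^2}\Big).
\label{eq:sumrule}
\end{equation}

Appendix~\ref{app:energy} shows that $\sum_\mu x_\mu=x_*+O(\eps)$. Here $x_*$ is the largest eigenvalue of $\sum_\mu\hat x_\mu$ on the Mott subspace, which is attained in the Heisenberg ground state. It is at least the normalized trace, $d\rho(1-\rho/N)$. Hence, for every $L$,
\begin{equation}
\Delta(0)\ \geq\ 4d\rho\Big(1-\frac\rho N\Big)\Big|1-\frac{2\rho}N\Big|\,\frac tU-C\,\frac{t^2}{U^2}.
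\label{eq:lower}
\end{equation}
In one dimension the same bound holds for $\Delta(k)$, with the first term multiplied by $|\cos k|$. Since $C$ does not depend on $L$, the deviation remains at least of first order when $L\to\infty$ is taken before $U\to\infty$, unless $\rho=N/2$.

On rings with $\rho L/N$ an odd integer, the singlet condition holds automatically, by an argument of Lieb-Mattis type \cite{LiebMattis}. Take $\rho L/N$ particles of each flavor, and order the creation operators by flavor and then by site. All off-diagonal matrix elements of $H$ are then nonpositive, and they connect all configurations. The lowest state of this sector is thus unique and has positive coefficients. The same is true of the Fermi sea at $U=0$, which is a singlet. The two states overlap, so the lowest state is a singlet. Every multiplet with $\rho L$ particles has a member in this sector, so this singlet is the unique ground state.

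For example, Sutherland's solution of the SU(3) Heisenberg chain with $\rho=1$ gives $x_*\to\ln3+\pi/(3\sqrt3)$ as $L\to\infty$ \cite{Sutherland}. The leading term of Eq.~(\ref{eq:sumrule}) is then approximately $-2.27\,(t/U)\cos k$.

The first-order correction is therefore not a finite-size effect. A factor $1/L$ in a single matrix element does not make it negligible, because the spin signal carries the same factor. Our statement concerns the asymptotic law. We do not reanalyze the data of Ref.~\cite{MD}, which cover $U/t\le20$ and are reported as a function of $k-k'$ alone.

\subsection{Averaged correlations and half filling: second-order accuracy}

Define the center-of-mass average
\begin{equation}
\bar G(q)=\frac1V\sum_kG(k,k+q).
\end{equation}
At fixed $q=k'-k$, each term of Eq.~(\ref{eq:G1}) depends on $k$ only through $e^{ik\cdot(m-l)}$, with $m\neq l$. The average of $G_1$ therefore vanishes identically, for all $N$ and $\rho$. The average of $\Phi$ is $\sum_re^{iq\cdot r}\varphi(r,r)$, and Eq.~(\ref{eq:main}) becomes
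\begin{equation}
\sum_q\Big|\bar G(q)-\Gs(q)-\sum_re^{iq\cdot r}\varphi(r,r)\Big|\le C\eps^2 .
\label{eq:avg}
\end{equation}

An experiment that inverts the Mott-limit formula would report, for $r\neq0$, the spin correlation
\begin{equation}
S_{\rm noise}(r)=\frac12\Big[\rho\Big(1-\frac\rho N\Big)-\sum_qe^{-iq\cdot r}\bar G(q)\Big].
\end{equation}
By Eq.~(\ref{eq:avg}), $S_{\rm noise}(r)=S(r)-\frac V2\varphi(r,r)+O(\eps^2)$. We apply Eq.~(\ref{eq:Phi}) with $\kappa\le L^d$ and $n\geq d/\sigma$, and obtain for every $\sigma>0$
\begin{equation}
|S_{\rm noise}(r)-S(r)|\le C_\sigma\Big(\frac tU\Big)^2\qquad\text{for all }|r|\geq L^\sigma .
\label{eq:long}
\end{equation}
This holds in all the states (i) and (ii), with no further assumption. So do the one-sided bound $S(r)\geq S_{\rm noise}(r)-C\eps^2$ at every $r\neq0$ and the bound $|\bar G(q)-\Gs(q)|\le C\eps^2$, which controls the heights of Bragg peaks.

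For the summed deviation, Eqs.~(\ref{eq:Phibound}) and (\ref{eq:Phi1d}) give
\begin{equation}
\sum_q|\bar G(q)-\Gs(q)|\le C\Big(\frac tU\Big)^2\times
\begin{cases}\kappa&\text{in general},\\ 1+L(t/U)^2&\text{for ground states with }d=1.\end{cases}
\label{eq:summed}
\end{equation}
The averaged correlations thus obey the $(t/U)^2$ law in ground states of all rings with $L\le(U/t)^2$. In states with normal fluctuations they obey it at all sizes and in all dimensions.

At half filling, $\rho=N/2$, no averaging is needed when $L$ is even. The transformation $c_{\alpha,l}\to(-1)^{l_1+\dots+l_d}c^\dagger_{\alpha,l}$ preserves $H$ and sends $E_l\to1-E_l^{T}$. By Eq.~(\ref{eq:XY}) it sends $Y_{lmj}\to-Y_{lmj}^\dagger$. Also, $H$ and $Y_{lmj}$ are real in the occupation basis. Hence $\av{Y_{lmj}}$ is both imaginary and real in the Gibbs state and in the equal mixture of all ground states. In these states $G_1=0$, and the bounds (\ref{eq:summed}) hold for $\Delta(k)$ at every $k$.

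\section{Conclusion}

We have extended the relation between noise correlations and the spin structure factor to finite interaction, with errors controlled uniformly in the lattice size. The leading correction is the three-spin correlation (\ref{eq:G1}). Away from half filling it gives a deviation of order $t/U$ that persists in the thermodynamic limit. Averaging over the center-of-mass momentum removes it and yields the long-distance spin correlations to second order.

The results concern fermions on homogeneous periodic lattices. We have not evaluated the constants $C$, so the bounds give orders in $t/U$ and not numerical error bars. We have also not proved that $\kappa$ is bounded, which is a property of the magnetic phase. We expect it to fail, for example, in a mixture of dimer patterns with different orientations. Equations~(\ref{eq:main}), (\ref{eq:sumrule}), (\ref{eq:lower}) and (\ref{eq:long}) do not depend on it.

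\appendix

\section{Locality and the contraction rule}
\label{app:loc}

\subsection{Quasi-local operators}

Operators are even or odd according to fermion parity. We call an operator \emph{local} if its norm and the radius of its support about the origin are bounded independently of $L$ and $\eps$. More generally, let
\begin{equation}
\|O\|_p=\inf\sum_R(1+R)^p\|O_R\|,
\end{equation}
where the infimum runs over decompositions $O=\sum_RO_R$ with $O_R$ supported within distance $R$ of the origin. By averaging over the symmetry, the pieces may be given the parity of $O$, and its U$(N)$ invariance if it has one. We write $O\in\cQ(\delta)$ if $\|O\|_p\le C_p\delta$ for every integer $p\ge0$.

If $O\in\cQ(\delta)$ and $O'\in\cQ(\delta')$, then
\begin{equation}
[O,\tau_rO']_\pm\in\cQ\big(\delta\delta'(1+|r|)^{-n}\big)\quad\text{for every }n.
\label{eq:bracket}
\end{equation}
The bracket is the anticommutator for two odd operators and the commutator otherwise. The estimate holds because only pieces with $R+R'\geq|r|$ contribute.

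Let $J$ be a sum of bounded, even, Hermitian on-site and nearest-neighbor terms. We use the Lieb-Robinson bound \cite{LR,NSY} in the following form. If $O$ is supported within radius $R$, then $e^{isJ}Oe^{-isJ}$ differs from its evolution restricted to radius $R+r$ by at most $C(1+R)^d\|O\|e^{v|s|-r}$, with a constant $v$. Telescoping in $r$, starting from $r=\lceil v|s|\rceil$, gives
\begin{equation}
\|e^{isJ}Oe^{-isJ}\|_p\le C_p(1+|s|)^p\|O\|_{p+d}.
\label{eq:LR}
\end{equation}
Writing a smooth function $g$ as a Fourier integral, we obtain
\begin{equation}
\|g([J,\cdot\,])O\|_p\le C_p\big(\|g\|_{L^1}+\|g^{(p+2)}\|_{L^1}\big)\|O\|_{p+d}.
\label{eq:filter}
\end{equation}

\subsection{Canonical transformation}

We use the standard first-order transformation \cite{MGY}. Write $K=\sum_\nu K_\nu$ with $[H_0,K_\nu]=\nu K_\nu$ and integer $\nu$, and set
\begin{equation}
\Gamma=\sum_{\nu\neq0}\frac{K_\nu}\nu,\qquad W=e^{\eps\Gamma},\qquad H_W=W^\dagger HW,\qquad\av O_W=\av{WOW^\dagger}.
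\end{equation}
The unitary $W$ commutes with translations and with U$(N)$. Since $KP=K_1P$, we have $\Gamma P=KP$ and $P\Gamma=-PK$. Hence
\begin{equation}
P[O,\Gamma]P=P\{K,O\}P .
\label{eq:PGamma}
\end{equation}

By Eq.~(\ref{eq:LR}) with $J=i\Gamma$, conjugation by $W$ preserves the classes $\cQ(\delta)$. Let $\cL=[H_W,\cdot\,]$. It also preserves these classes, and so does $g(\cL)$ if $g$ is a fixed function that is integrable together with all its derivatives. Taylor's formula with integral remainder gives, for local $O$,
\begin{equation}
W^\dagger OW=O+\eps[O,\Gamma]+\cQ(\eps^2),\qquad \cL O=[H_0-\eps K_0,O]+\cQ(\eps^2).
\label{eq:taylor}
\end{equation}
To the next order, in operator norm,
\begin{equation}
H_W=H_0-\eps K_0+\eps^2H_2+O(\eps^3V),\qquad PH_2P=-PK^2P=-2V\sum_\mu\hat x_\mu P,
\label{eq:H2}
\end{equation}
where $H_2=-\frac12[K+K_0,\Gamma]$ is a sum of translates of a local operator.

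\subsection{Contraction rule}

Fix a smooth real function $F(\omega)$ that equals $0$ for $\omega\le-\frac14$ and $1$ for $\omega\geq\frac14$. Let $f=F$ for ground states and $f(\omega)=1/(1+e^{-\beta\omega})$ for Gibbs states. For odd $A$, put $A^f=f(\cL)A$ and $A^{\bar f}=((A^\dagger)^f)^\dagger$. Then, for all odd $A_1$ and $A_2$,
\begin{equation}
\av{A_1A_2}_W=\av{\{A_1,A_2^f\}}_W=\av{\{A_1^{\bar f},A_2\}}_W .
\label{eq:rule}
\end{equation}

For Gibbs states, $\cL A_2=\omega A_2$ implies $\av{A_2A_1}_W=e^{-\beta\omega}\av{A_1A_2}_W$, which gives the first equality. For ground states we use Appendix~\ref{app:gap}: every sector with particle number different from $\rho V$ lies at least $\frac14$ above the ground energy. A ground state $\psi$ of $H_W$ thus satisfies
\begin{equation}
A^f\psi=A\psi,\qquad (A^f)^\dagger\psi=0,
\label{eq:gs}
\end{equation}
and the first equality follows again. The second follows from the first by complex conjugation.

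Next we locate $A^f$. The integer $2H_0$ has the parity of $\sum_l(n_l-\rho)$. An odd operator is therefore a sum of components with $[H_0,A]=\nu A$ and $\nu\in\mathbb Z+\frac12$. These components have the same support as $A$. Let $A^+$ be the sum of those with $\nu>0$. We claim that, for odd $A$,
\begin{equation}
A\in\cQ(\delta)\ \Rightarrow\ A^f\in\cQ(\delta),\qquad\qquad A\text{ local}\ \Rightarrow\ A^f=A^++\cQ(\eps^2).
\label{eq:Af}
\end{equation}

First take $f=F$. The first claim follows by writing $F=(\omega+i)^2\cdot F/(\omega+i)^2$, since the last factor and its derivatives are integrable. For the second, let $[H_0,A]=\nu A$. By Eq.~(\ref{eq:taylor}), $(\cL-\nu)A=-\eps[K_0,A]+\cQ(\eps^2)$. The operator $[K_0,A]$ is local and has the same $\nu$, so $(\cL-\nu)^2A\in\cQ(\eps^2)$. Since $F$ is constant near $\nu$, we can write $F(\omega)=F(\nu)+g(\omega)(\omega-\nu)^2$, with $g$ and its derivatives integrable. Thus $F(\cL)A=F(\nu)A+\cQ(\eps^2)$.

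For Gibbs states it suffices to show that $h=f-F$ maps odd operators in $\cQ(\delta)$ into $\cQ(\eps^2\delta)$. We may work with $H$ in place of $H_W$. Let $\zeta(\omega)$ be smooth, equal to $1$ for $|\omega|\le\frac14$ and to $0$ for $|\omega|\geq\frac12$. Then $\zeta([H_0,\cdot\,])A=0$. Duhamel's formula for the difference of the evolutions under $H$ and $H_0$, together with Eq.~(\ref{eq:LR}), gives $\zeta([H,\cdot\,])A\in\cQ(\eps\delta)$.

Now split $h=h\zeta^n+h(1-\zeta^n)$. By Eq.~(\ref{eq:filter}), the first part contributes at most $C_{p,n}\beta^{p+2}\eps^n\delta$ to the $p$-norm. The second part vanishes for $|\omega|\le\frac14$ and contributes at most $C_{p,n}\beta^{p+2}e^{-\beta/4}\delta$. For $n\geq2+\gamma(p+2)$, both are at most $C_p\eps^2\delta$ in the temperature range (ii). This proves Eq.~(\ref{eq:Af}).

\section{Proof of the finite-interaction relation}
\label{app:proof}

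Averages and variances in this appendix refer to $\av\cdot_W$, and we drop the subscript until Sec.~\ref{app:energy}.

\subsection{Wick theorem with operator-valued contractions}

For odd $A$ and even $M$, define
\begin{equation}
A_k=V^{-1/2}\sum_le^{-ik\cdot l}\tau_lA,\qquad M[q]=V^{-1}\sum_le^{-iq\cdot l}\tau_lM .
\end{equation}
Direct substitution gives
\begin{equation}
\{A_k,A'_{k'}\}=\sum_re^{-ik'\cdot r}\{A,\tau_rA'\}[k+k'],\qquad
\big[M[q],A_k\big]=\frac1V\sum_re^{-iq\cdot r}\big([\tau_rM,A]\big)_{k+q}.
\label{eq:fourier}
\end{equation}
Parseval's identity reads $\sum_qM[q]^\dagger M[q]=(M^\dagger M)[0]$. With the Cauchy-Schwarz inequality it gives, in any state,
\begin{equation}
\sum_q|\av{M[q]^\dagger M'[q]}|\le\|M\|\,\|M'\| .
\label{eq:parseval}
\end{equation}
This bound is the reason why no decay of spin correlations is needed.

We call an operator-valued function $\cK(k,k')$ a \emph{kernel} if it is a sum of terms
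\begin{equation}
e^{i(k\cdot r+k'\cdot s)}M[q]^\dagger M'[q]\quad(q=\pm k\pm k'),\qquad\text{and}\qquad V^{-1}e^{i(k\cdot r+k'\cdot s)}Z[0],
\label{eq:kernel}
\end{equation}
with even $M$, $M'$, $Z$ independent of the momenta. Its \emph{weight} is $\sum\|M\|\|M'\|+\sum\|Z\|$. By Eq.~(\ref{eq:parseval}), $\max_k\sum_{k'}|\av{\cK(k,k')}|$ is at most the weight. A kernel is \emph{local} if it has a bounded number of terms and all $M$, $M'$, $Z$ are local. Both $\hat G_{\rm spin}$ and $\hat G_1$ are local kernels. In $\hat G_1$, the restriction $j\neq l,m$ produces terms of the second type.

Consider four odd operators and let $M_i=\{A_i,A_4^f\}$. Applying Eq.~(\ref{eq:rule}) to the odd operators $A_1A_2A_3$ and $A_4$ gives
\begin{equation}
\av{A_1A_2A_3A_4}=\av{A_1A_2M_3}-\av{A_1M_2A_3}+\av{M_1A_2A_3}.
\end{equation}
For odd $A,A'$ and even $M$, the same rule gives
\begin{align}
\av{MAA'}&=\av{AMA'}+\av{\{[M,A],(A')^f\}},\nonumber\\
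\av{AMA'}&=\av{AA'M}+\av{\{A^{\bar f},[M,A']\}},\nonumber\\
\av{AA'M}&=\av{\{A^{\bar f},A'\}M}+\av{\{(A')^{\bar f},[M,A^{\bar f}]\}}.
\label{eq:nested}
\end{align}
Combining these, we find the exact identity
\begin{equation}
\av{A_1A_2A_3A_4}=\av{\{A_1^{\bar f},A_2\}M_3}-\av{\{A_1^{\bar f},A_3\}M_2}+\av{\{A_2^{\bar f},A_3\}M_1}+\av\Xi,
\label{eq:wick}
\end{equation}
where $\Xi$ is a signed sum of six nested brackets of the types in Eq.~(\ref{eq:nested}). Each of them contains each of the four operators once.

Let $b_\alpha=W^\dagger c_{\alpha,0}W$. Take $A_1=(b_{\alpha,k})^\dagger$, $A_2=b_{\alpha,k}$, $A_3=(b_{\alpha',k'})^\dagger$ and $A_4=b_{\alpha',k'}$, and sum over flavors. The left side of Eq.~(\ref{eq:wick}) is then the physical average of $N_kN_{k'}$. The first term on the right is $\av{\Theta_k^\dagger\Theta_{k'}}$, where
\begin{equation}
\Theta_k=\sum_re^{ik\cdot r}\vartheta_r[0],\qquad\vartheta_r=\sum_\alpha\{\tau_rb_\alpha^\dagger,b_\alpha^f\}.
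\end{equation}
By Eq.~(\ref{eq:rule}), $\av{\Theta_k}$ is the physical average of $N_k$.

By Eq.~(\ref{eq:fourier}), the second and third terms of Eq.~(\ref{eq:wick}) are of the first type in Eq.~(\ref{eq:kernel}), with $q=k+k'$ and $q=k'-k$. The nested brackets have total momentum zero and are of the second type. Thus
\begin{equation}
G(k,k')=\Phi(k,k')+\av{\cK(k,k')},\qquad\Phi(k,k')=\Cov(\Theta_k,\Theta_{k'}),
\label{eq:exact}
\end{equation}
with a kernel $\cK$. This defines $\Phi$. The matrix $\varphi(r,s)=\Cov(\vartheta_r[0],\vartheta_s[0])$ is positive semidefinite.

Each of the finitely many brackets and products that make up $\cK$ is multilinear in four operators chosen from $b_\alpha$, $b_\alpha^f$, $(b_\alpha^\dagger)^f$ and their adjoints. If the four lie in $\cQ(\delta_1),\dots,\cQ(\delta_4)$, Eq.~(\ref{eq:bracket}) bounds the weight by $C\delta_1\delta_2\delta_3\delta_4$. Now make the replacements
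\begin{equation}
b_\alpha\to c_{\alpha,0}+\eps[c_{\alpha,0},\Gamma],\qquad A^f\to A^+ .
\label{eq:replace}
\end{equation}
By Eqs.~(\ref{eq:taylor}) and (\ref{eq:Af}), they change each of the four operators by $\cQ(\eps^2)$. After the replacements, $\cK$ is a polynomial in $\eps$ whose coefficients are local kernels. Hence
\begin{equation}
\cK=\cK_0+\eps\cK_1+(\text{a kernel of weight }O(\eps^2)),
\label{eq:Kexp}
\end{equation}
with local kernels $\cK_0$ and $\cK_1$.

\subsection{Reduction to the Mott subspace}

We next show that a local kernel $\mathcal D$ satisfies
\begin{equation}
P\mathcal DP=0\quad\Rightarrow\quad\max_k\sum_{k'}|\av{\mathcal D(k,k')}|\le C\eps^2 .
\label{eq:reduce}
\end{equation}

For any $O$, the operator $POP$ is a linear combination of products $\prod_lo_l$ of on-site operators with $o_l=P_lo_lP_l$. Define $\EE O$ by replacing each $o_l$ with $o_l+\bar o_l(1-P_l)$, where $\bar o_l$ is the normalized trace of $o_l$ on the $\rho$-particle states of site $l$. The map $\EE$ is linear, unital and completely positive, and $\EE O$ depends only on $POP$. It commutes with translations, does not enlarge supports, and factorizes on even operators with disjoint supports. It is enough to prove the bound in Eq.~(\ref{eq:reduce}) for $\mathcal D-\EE\mathcal D$, term by term.

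Let $1[\cdot]$ denote a spectral projector of $n_l$. Then $1-P_l=\sum_aa^\dagger a$, where $a$ runs over the $2N$ odd operators
\begin{equation}
c_{\alpha,l}\,\frac{1[n_l>\rho]}{\sqrt{n_l}},\qquad c^\dagger_{\alpha,l}\,\frac{1[n_l<\rho]}{\sqrt{N-n_l}} .
\label{eq:a}
\end{equation}
Each of them lowers $H_0$. Thus $a^+=0$, and $a^f\in\cQ(\eps^2)$ by Eq.~(\ref{eq:Af}).

Let $Z$ be local and even, and let $P'$ be the product of the $P_l$ on its support. The operator $Z_1=Z-\EE Z$ obeys $P'Z_1P'=0$, so $Z_1=Z_1(1-P')+(1-P')Z_1P'$. Expanding $1-P'$ site by site shows that $Z_1$ is a bounded number of terms $Aa$ and $(Aa)^\dagger$, with $A$ local and odd. Since $\av{Aa}=\av{\{A,a^f\}}$, we conclude that
\begin{equation}
|\av{\tau_l(Z-\EE Z)}|\le C\eps^2\quad\text{for all }l .
\label{eq:local}
\end{equation}
This handles the terms of the second type in Eq.~(\ref{eq:kernel}).

For the first type, let $M$ and $M'$ be local and even. The contraction rule gives
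\begin{equation}
\av{M[q]^\dagger\tau_l(Aa)}=\av{M[q]^\dagger\tau_l\{A,a^f\}}+\av{[\tau_la^f,M[q]^\dagger]\,\tau_lA}.
\end{equation}
The last commutator has norm $O(\eps^2/V)$ by Eq.~(\ref{eq:bracket}). Therefore
\begin{equation}
\av{M[q]^\dagger(Aa)[q]}=\av{M[q]^\dagger\{A,a^f\}[q]}+O(\eps^2/V).
\label{eq:key}
\end{equation}
By Eq.~(\ref{eq:parseval}), the absolute values of this expression sum over $q$ to $O(\eps^2)$.

Now consider
\begin{equation}
\xi(q)=\av{M[q]^\dagger M'[q]-\EE(M[q]^\dagger M'[q])}.
\end{equation}
Call a function $V^{-1}\sum_{|r|\le r_0}\xi_re^{iq\cdot r}$, with $r_0$ bounded, a contact term. By factorization, replacing $\EE(M[q]^\dagger M'[q])$ with $(\EE M)[q]^\dagger(\EE M')[q]$ changes $\xi$ by a contact term. What remains is
\begin{equation}
\av{(M-\EE M)[q]^\dagger M'[q]}+\av{(\EE M)[q]^\dagger(M'-\EE M')[q]}.
\end{equation}
Expand $M-\EE M$ and $M'-\EE M'$ into terms $Aa$ and $(Aa)^\dagger$. Each resulting average takes the form (\ref{eq:key}), at momentum $\pm q$, after complex conjugation or an exchange of its two factors if necessary. An exchange produces another contact term.

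So $\xi$ is a contact term plus a function whose absolute sum is $O(\eps^2)$. For $|r|\le r_0$, Eq.~(\ref{eq:local}) with $Z=(\tau_rM^\dagger)M'$ gives $\sum_qe^{-iq\cdot r}\xi(q)=O(\eps^2)$. Each coefficient $\xi_r$ of the contact term is therefore $O(\eps^2)$. Hence $\sum_q|\xi(q)|=O(\eps^2)$, which proves Eq.~(\ref{eq:reduce}).

\subsection{Identification of the coefficients}

For odd $A$ we have $A^+P=AP$ and $PA^+=0$. Every state in the Mott subspace therefore obeys the rule (\ref{eq:rule}) exactly, with $A^+$ in place of $A^f$. Consequently, after the replacements (\ref{eq:replace}), Eq.~(\ref{eq:wick}) holds in every such state. It is then an operator identity between two projectors $P$, and it is polynomial in $\eps$. We compare its coefficients of order $\eps^0$ and $\eps^1$.

After the replacements, write $\Theta_k=\Theta^{(0)}+\eps\Theta_k^{(1)}+\cdots$. Since $c_{\alpha,0}^+=c_{\alpha,0}1[n_0\le\rho]$, we find
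\begin{equation}
\Theta^{(0)}=\rho+z[0],\qquad z=(N-\rho)\,1[n_0<\rho]-\rho\,1[n_0>\rho].
\label{eq:z}
\end{equation}
In particular $\Theta^{(0)}P=P\Theta^{(0)}=\rho P$. The rule for two operators, together with Eq.~(\ref{eq:PGamma}), gives
\begin{equation}
P\Theta_k^{(1)}P=P[N_k,\Gamma]P=P\{K,D_k\}P=4\sum_\mu\hat x_\mu\cos k_\mu\,P .
\label{eq:Theta1}
\end{equation}
The operator $N_k-D_k$ is the total particle number divided by $V$. It commutes with $\Gamma$ and equals $\rho$ on the Mott subspace. Using Eq.~(\ref{eq:algebra}), we obtain
\begin{align}
P\cK_0P&=P(N_kN_{k'}-\rho^2)P=P\hat G_{\rm spin}P,\\
P\cK_1P&=P[N_kN_{k'}-\rho N_k-\rho N_{k'},\Gamma]P=P\{K,D_kD_{k'}\}P=P\hat G_1P .
\end{align}

On the other hand, $\Gs+\eps G_1$ is the average of $W^\dagger(\hat G_{\rm spin}+\eps\hat G_1)W$. By Eq.~(\ref{eq:taylor}), this equals $\hat G_{\rm spin}+\eps(\hat G_1+[\hat G_{\rm spin},\Gamma])$ up to a kernel of weight $O(\eps^2)$. The commutator is a local kernel. It vanishes between two projectors $P$, because $\hat G_{\rm spin}$ commutes with $P$ and $P\Gamma P=0$.

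We can now apply Eq.~(\ref{eq:reduce}) to $\cK_0-\hat G_{\rm spin}$ and to $\cK_1-\hat G_1-[\hat G_{\rm spin},\Gamma]$. With Eqs.~(\ref{eq:exact}) and (\ref{eq:Kexp}), this proves Eq.~(\ref{eq:main}).

\subsection{Bounds on the background}

Write $\sd=\sqrt{\Var}$, which is a seminorm. Let $Z\in\cQ(\delta)$ be U$(N)$ invariant. Applying Eq.~(\ref{eq:kappa}) to the pieces of $WZW^\dagger$ gives
\begin{equation}
\sd Z[0]\le C\delta\sqrt{\kappa/V}.
\label{eq:sd}
\end{equation}

Next let $Z=\sum Aa$ be a sum of boundedly many terms, and put $Z'=\sum\{A,a^f\}\in\cQ(\eps^2)$. Then $\av{Z[0]}=\av{Z'[0]}$, and Eq.~(\ref{eq:key}) at $q=0$ gives $\Var Z[0]=\Cov(Z[0],Z'[0])+O(\eps^2/V)$. The covariance is at most the mean of the two variances, so
\begin{equation}
\Var Z[0]\le\Var Z'[0]+C\eps^2/V .
\label{eq:var}
\end{equation}

The operator $z$ of Eq.~(\ref{eq:z}) is a combination of the flavor sums of $a^\dagger a$ over the two families (\ref{eq:a}). The corresponding $z'$ is U$(N)$ invariant. Equations~(\ref{eq:sd}) and (\ref{eq:var}) thus give $\Var z[0]\le C\eps^2\kappa/V$. By Eqs.~(\ref{eq:bracket}) and (\ref{eq:Af}), the invariant operator $\vartheta_r-\delta_{r,0}(\rho+z)$ lies in $\cQ(\eps(1+|r|)^{-n})$ for every $n$. Applying Eq.~(\ref{eq:sd}) to it proves Eq.~(\ref{eq:Phi}).

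We turn to ground states with $d=1$. Bounding $\Var Z'[0]$ by $\|Z'\|^2$ in Eq.~(\ref{eq:var}) gives $\sd z[0]\le C(\eps^2+\eps L^{-1/2})$. Similarly, for local even $Z$,
\begin{equation}
PZ[0]P=0\quad\Rightarrow\quad\sd Z[0]\le C(\eps^2+L^{-1/2}).
\label{eq:null}
\end{equation}
Indeed, $Z[0]=(Z-\EE Z)[0]$ consists of terms $(Aa)[0]$ and their adjoints, and taking the adjoint changes the variance by $O(1/L)$.

In operator norm, $\Theta_k=\rho+z[0]+\eps\Theta^{(1)}_k+O(\eps^2)$. Equations~(\ref{eq:Theta1}) and (\ref{eq:null}) then give
\begin{equation}
\sd\Theta_k\le4\eps\,\sd\hat x_1+C(\eps^2+\eps L^{-1/2}).
\label{eq:sdTheta}
\end{equation}

To bound $\sd\hat x_1$ we use $\Cov(\hat x_1,H_W)=0$, which holds in a ground state. By Eq.~(\ref{eq:gs}), $a\psi=a^f\psi$, so $\av{1-P_l}=O(\eps^4)$. Each site term of $H_0$ and each bond term of $K_0$ is annihilated on both sides by the product of the $P_l$ on its support. Since $\hat x_1$ commutes with every $P_l$, its covariance with such a term is $O(\eps^4)$. Now insert Eq.~(\ref{eq:H2}) and apply Eq.~(\ref{eq:null}) to $H_2/L+2\hat x_1$. The result is
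\begin{equation}
2\eps^2\Var\hat x_1\le C\eps^4+C\eps^2(\eps+L^{-1/2})\sd\hat x_1 .
\end{equation}
Hence $\sd\hat x_1\le C(\eps+L^{-1/2})$. Equation~(\ref{eq:sdTheta}) and the Cauchy-Schwarz inequality prove Eq.~(\ref{eq:Phi1d}).

\subsection{Defect density and exchange energy}
\label{app:energy}

We restore the subscript $W$. In the physical state,
\begin{equation}
\av{1-P_l}=\av{1-P_l}_W-\eps\av{[P_l,\Gamma]}_W+O(\eps^2).
\end{equation}
Both operators on the right are annihilated by $\EE$, so Eq.~(\ref{eq:local}) gives $\av{1-P_l}=O(\eps^2)$.

Let $\mathcal E_0$ be the ground energy. In Eq.~(\ref{eq:H2}) we use $H_0\geq0$, Eq.~(\ref{eq:local}), and $\av{\hat x_\mu}_W=x_\mu+O(\eps)$. This gives $\mathcal E_0/V\geq-2\eps^2\sum_\mu x_\mu-C\eps^3$. Let $\chi$ be a Mott state that maximizes $\sum_\mu\hat x_\mu$. The trial state $W\chi$ gives $\mathcal E_0/V\le-2\eps^2x_*+C\eps^3$. Thus $\sum_\mu x_\mu\geq x_*-C\eps$.

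Conversely, positivity of $\EE$ gives $\EE\sum_\mu\hat x_\mu\le x_*$. By Eq.~(\ref{eq:local}), $\sum_\mu x_\mu\le x_*+C\eps$.

\section{Charge gap for $N$ flavors}
\label{app:gap}

Grover \cite{Grover} proved a size-independent charge gap for $N=2$ by summing over one winding defect line. A related method for bosons appears in Ref.~\cite{ALSSY}. We follow Grover's argument, changing only the bookkeeping to allow several defects on a site.

Let $\mathcal E_0$ be the minimum of $H$ over all particle numbers. Give each site $N$ slots $(l,j)$, where $j\in\mathbb Z+\frac12$ and $-\rho<j<N-\rho$. A slot is occupied if $j$ lies between $0$ and $n_l-\rho$, and it then carries the charge ${\rm sgn}\,j$. The total charge is $\mathcal N=\sum_l(n_l-\rho)$. A hop changes the occupation of exactly one slot on each of its two sites. Accordingly $K=\sum_eK^e$, where $e$ specifies the direction of the hop and the two slots, and $\|K^e\|\le N$.

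Let $\Pi$ project onto the states in which $m$ given slots are occupied. Delete the sites carrying these slots, together with their bonds. The remaining Hamiltonian is at least $\mathcal E_0$, as one sees from a product trial state with $\rho$ particles on each deleted site. On the range of $\Pi$, the deleted on-site terms sum to at least $m/2$. There are at most $2dm$ deleted bonds, each of norm at most $N\eps$. Hence
\begin{equation}
\Pi H\Pi\geq(\mathcal E_0+\lambda m)\Pi,\qquad\lambda=\tfrac12-2dN\eps .
\label{eq:cost}
\end{equation}

Fix $\mathcal N\neq0$, and let $\mathcal Z$ be the trace of $e^{-\beta H}$ in that sector, now for arbitrary $\beta$. Expand $\mathcal Z$ in a Dyson series in the $\eps K^e$. At finite $V$ the series converges absolutely. In each history the occupied slots form segments in periodic imaginary time. Orient positive segments forward and negative segments backward. At every hop, one oriented segment ends and one begins. The segments therefore form disjoint loops, and $\mathcal N$ is the sum of their winding numbers $w$. It follows that
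\begin{equation}
\mathcal N\mathcal Z=\int d\mathcal C\;w(\mathcal C)\,\mathcal Z_{\mathcal C},
\end{equation}
where $\mathcal Z_{\mathcal C}$ is the total weight of the histories containing the loop $\mathcal C$. The integral runs over the hops of $\mathcal C$ and their times.

Suppose that $\mathcal C$ has $n$ hops and that its segments have total duration $\ell$. Between consecutive hop times of $\mathcal C$, the sum over all other hops gives a propagator $\Pi e^{-s\Pi H\Pi}\Pi$, where $\Pi$ keeps the current slots of $\mathcal C$ occupied. Equation~(\ref{eq:cost}) then gives
\begin{equation}
|\mathcal Z_{\mathcal C}|\le2^{NV}(N\eps)^ne^{-\beta\mathcal E_0-\lambda\ell}.
\end{equation}

A loop with $w\neq0$ has $\ell\geq\beta$ and crosses time zero at least $|w|$ times. We can thus drop the factor $|w|$ by counting loops with a marked crossing. Such a loop is specified by the marked slot ($NV$ choices), the slot entered at each hop (at most $2dN$ choices), and the durations $\ell_1,\dots,\ell_n$ traveled before each hop. The change from hop times to durations has unit Jacobian.

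With $\eta=4dN^2\eps<\lambda$, we have $e^{-\lambda\ell}\le e^{-(\lambda-\eta)\beta}e^{-\eta\sum_i\ell_i}$. Integrating over the durations gives
\begin{equation}
\mathcal Z\le NV\,2^{NV}e^{-\beta(\mathcal E_0+\lambda-\eta)}\sum_{n\geq0}\Big(\frac{2dN^2\eps}\eta\Big)^n=2NV\,2^{NV}e^{-\beta(\mathcal E_0+\lambda-\eta)} .
\end{equation}
Now let $\beta\to\infty$ at fixed $V$. Every sector with $\mathcal N\neq0$ has energy at least
\begin{equation}
\mathcal E_0+\tfrac12-2dN(2N+1)\eps\ \geq\ \mathcal E_0+\tfrac14 .
\end{equation}
In particular, the minimum $\mathcal E_0$ is attained at $\mathcal N=0$. This is the statement used in Eq.~(\ref{eq:gs}).

\end{document}
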